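\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\H{\mathbf{H}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Weyl problem in positive genus]{The Weyl problem for convex surfaces of positive genus in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the hyperbolic Weyl problem by immersions in every finite genus. If $X$ is a non-dense domain in a closed Riemann surface and $k$ is large, then every complete conformal metric on $X$ of curvature at least $-1$ is induced by a smooth locally convex immersion into the hyperbolic 3-space of curvature $-k^2$. Likewise, every compact orientable Riemannian surface with non-empty boundary immerses isometrically into a hyperbolic 3-space. Examples show that $k$ cannot be bounded in terms of the topology and that the hypothesis on $X$ cannot be omitted. The main tools are a Monge--Amp\`ere equation on closed surfaces and the Gunning--Narasimhan theorem.
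\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}

Let $\H^3(-k^2)$ be the hyperbolic 3-space of curvature $-k^2$, and let $\H^3=\H^3(-1)$. The Weyl problem asks which metrics are induced on convex surfaces. Alexandrov \cite{al} proved that a complete surface of genus zero and curvature at least $-1$ is isometric to the boundary of a closed convex set in $\H^3$. Luo and Wu \cite{lw} showed that realizing all hyperbolic surfaces of genus zero in this way, with round ends, is equivalent to Koebe's circle domain conjecture.

The boundary of a convex set has genus zero, but an \emph{immersed} locally convex surface can have any genus. By the Gauss equation, every isometric immersion into $\H^3(-k^2)$ of a surface of curvature greater than $-k^2$ is locally strictly convex. The Weyl problem therefore has a natural form in positive genus.

\medskip
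\noindent{\bf Problem.} \emph{Which complete surfaces with curvature bounded below admit an isometric immersion into $\H^3(-k^2)$ for large $k$?}
\medskip

The universal cover always admits one, and the difficulty is to make the immersion single valued. For a closed surface of positive genus this is impossible, because a closed locally strictly convex surface is a sphere. Our main result says that one hole is enough to remove the obstruction. Throughout the paper, surfaces are connected and oriented, and metrics and immersions are smooth.

\begin{theorem}\label{main}
Let $X$ be a domain in a closed Riemann surface $Y$ such that $Y-X$ has an interior point. There is $k_0=k_0(X)$ such that, for each $k\geq k_0$, every complete conformal metric on $X$ of curvature at least $-1$ is induced by a locally strictly convex immersion $X\to\H^3(-k^2)$.
\end{theorem}

The constant $k_0$ does not depend on the metric. No upper bound on the curvature and no lower bound on the injectivity radius is assumed, and $X$ may have uncountably many ends. The theorem applies to every complete, conformally non-parabolic surface of finite topological type with curvature bounded below. It also applies to every hyperbolic surface of finite genus that has a funnel.

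The same method gives an isometric immersion theorem in codimension one with no hypothesis on the metric.

\begin{theorem}\label{compact}
Every compact Riemannian surface with non-empty boundary admits an isometric immersion into $\H^3(-k^2)$ for all sufficiently large $k$.
\end{theorem}

In genus zero any $k>1$ works in Theorem \ref{main}, by the theorems of Alexandrov and Pogorelov. In positive genus there are obstructions.

\begin{theorem}\label{obstruction}
Suppose a complete hyperbolic surface $S$ admits an isometric immersion into $\H^3(-k^2)$.

(a) Every simple closed geodesic that bounds a compact subsurface of $S$ has length at least $1/(8\max(k,1))$.

(b) $S$ is not a surface of finite area with exactly one cusp.
\end{theorem}

By (a), $k_0$ is unbounded already on one-holed tori. Part (a) also shows that Theorem \ref{main} has no analogue for all surfaces of infinite genus with a funnel: take one that contains one-holed tori whose boundary lengths tend to zero. By (b), the hole cannot be replaced by a puncture. For hyperbolic surfaces with one end, Theorems \ref{main} and \ref{obstruction}(b) give a complete answer.

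\begin{corollary}
A complete hyperbolic surface with one end and finite positive genus immerses isometrically into some hyperbolic 3-space if and only if its area is infinite.
\end{corollary}

\subsection{History and related problems}

In genus zero much is now known. Pogorelov \cite{po} proved that a convex surface in $\H^3$ is smooth where its metric is smooth and has curvature greater than $-1$. In particular, Theorem \ref{compact} is classical for planar surfaces. Zhao \cite{z2} extended the theorem of Luo and Wu to all metrics of curvature at least $-1$. Rigidity theorems are proved in \cite{llr,z1}, and a proof of Koebe's conjecture has been announced in \cite{o1}.

In positive genus, the existence theorems known to us for a prescribed metric are equivariant, and the holonomy is part of the solution. This is the case for hyperbolic manifolds with convex boundary \cite{la,s1}, for cusps \cite{fi,fiv}, and for hyperbolic ends \cite{s3}. Smith \cite{sm} classified the complete immersed surfaces in $\H^3$ of finite area and constant extrinsic curvature in $(0,1)$ by ramified coverings of the sphere. These surfaces can have any genus, but their metrics are not prescribed. For $k>1$, Theorem \ref{obstruction}(b) can also be read off from that classification. For comparison with Theorem \ref{compact}, it has been announced that every closed surface immerses isometrically into $\R^4$ \cite{o2}, and that some smooth metric has no local isometric immersion into $\R^3$ \cite{o3}.

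We borrow several ideas. Theorem \ref{prescribe} is a smooth counterpart of the convex cusps with particles of Fillastre and Izmestiev \cite{fi} and of the prescribed curvature theorem in discrete conformal geometry \cite{glsw}. Its second derivative estimate follows Pogorelov's method. The relation between nearly horospherical surfaces and holomorphic maps goes back to Epstein \cite{ep}. Finitely many parameters are adjusted by a degree argument as in Garsia's embedding theorem \cite{ga}. The truncation of metrics in \S6.2 is of the kind used by Schlenker \cite{s2}. The new point is the estimate in \S4, which holds uniformly over all metrics with a small lower curvature bound and makes it possible to control the holonomy.

We do not know whether the immersions in Theorem \ref{compact} can be made embeddings. We do not treat non-smooth metrics, and we do not determine which surfaces of finite area with several cusps can be immersed.

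\subsection{Organization of the paper}

Preliminaries and an outline of the proof are in \S2. In \S3 we solve a prescribed curvature problem on closed surfaces, and in \S4 we show that its solutions are nearly conformal. In \S5 we make their holonomy trivial and prove Theorem \ref{compact}. Theorem \ref{main} is proved in \S6 and Theorem \ref{obstruction} in \S7.

\section{Notations, preliminaries, and outline of the proof}

\subsection{Notations}

We use the upper half-space model $\H^3=\C\times\R_{>0}$ with metric $(|d\zeta|^2+dt^2)/t^2$. An isometric immersion of $(S,g)$ into $\H^3(-k^2)$ is the same thing as an isometric immersion of $(S,k^2g)$ into $\H^3$. We therefore work in $\H^3$ until \S7.

The Gaussian curvature of $g$ is $K$ or $K_g$, and its \emph{curvature form} is $K\,dA_g$. Traces and determinants of symmetric 2-tensors are taken with respect to $g$. The letter $C$ denotes positive constants that may change from line to line.

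\subsection{The shadow of a height function}

Let $b$ be a smooth function on $(S,g)$ with $|\nabla b|<1$. Put
$$
f=e^b,\qquad c=\sqrt{1-|\nabla b|^2},\qquad B=g+\nabla^2b-db\otimes db .
$$
The \emph{shadow} of $b$ is the Riemannian metric
$$
\gamma_b=f^2g-df\otimes df .
$$
We denote its curvature form by $\kappa_b$. Adding a constant to $b$ rescales $\gamma_b$. We call $b$ \emph{admissible} if $|\nabla b|<1$ and $B$ is positive definite.

\begin{lemma}\label{shadow}
We have
\begin{equation}\label{curv}
\kappa_b=\Big(\frac{1+K}{c}-\frac{\det B}{c^3}\Big)\,dA_g .
\end{equation}
If $\gamma_b=|dw|^2$ for an immersion $w:S\to\C$, then $(w,f):S\to\H^3$ is an isometric immersion with second fundamental form $\II=B/c$.
\end{lemma}

\begin{proof}
Give $S\times\R$ the metric $G=ds^2+e^{-2s}\gamma_b$. The graph $s=b$ is isometric to $(S,g)$, and its upward unit normal $\nu$ has $ds(\nu)=c$. The Hessian of $s$ for $G$ is $ds^2-G$. Restricting to the graph gives $\nabla^2b=db\otimes db-g+c\,\II$, that is, $\II=B/c$.

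The curvature operator of $G$ is diagonal, with eigenvalue $-1$ on vertical planes and $-1+e^{2s}K_{\gamma_b}$ on horizontal planes. The Gauss equation is therefore
$$
K=-1+c^2f^2K_{\gamma_b}+c^{-2}\det B .
$$
Since $dA_{\gamma_b}=f^2c\,dA_g$, this is \eqref{curv}. The last assertion follows by putting $t=e^s$.
\end{proof}

In the situation of the last assertion, use $\zeta=w$ as a local coordinate. For a constant $a\in\C$ put $F=|\zeta-a|^2+f^2$. The usual formula for the second fundamental form of a graph in the upper half-space gives
\begin{equation}\label{graph}
c^{-2}=1+|D_\zeta f|^2,\qquad \II=\frac{c}{2f^2}D^2_\zeta F,\qquad \det D^2_\zeta F=4(1+K)\,c^{-4},
\end{equation}
where the last determinant is Euclidean. So $F$ is locally strictly convex in $\zeta$ when $b$ is admissible.

\subsection{Known results}

We will use the following theorems.

(GN) Every open Riemann surface carries a holomorphic function without critical points \cite{gn}.

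(BS) On an open Riemann surface, every homomorphism from the first homology group to $\C$ is given by the periods of a holomorphic 1-form \cite{bs}.

(SL) Let $X$ be a domain in a Riemann surface with Poincar\'e metric $g'$. If $g$ is a complete conformal metric on $X$ with $K\geq-\epsilon$, then $g'\leq\epsilon g$ on $X$ \cite{yau}.

(N) In two variables, a $C^2$ bound for a solution of a smooth, uniformly elliptic, fully nonlinear equation gives interior bounds for all its derivatives. This is Nirenberg's estimate followed by Schauder theory; see \cite[Chapter 17]{gt}.

(MA) Let $F$ be a smooth convex function on a disk in $\R^2$ with $|F|\leq\Lambda$ and $\Lambda^{-1}\leq\det D^2F\leq\Lambda$. Then $F$ satisfies an interior $C^{1,\alpha}$ estimate, for some $\alpha\in(0,1)$, which depends only on $\Lambda$ and the disk. If $\det D^2F$ is also bounded in $C^\alpha$, then $F$ satisfies an interior $C^{2,\alpha}$ estimate. This combines the strict convexity theorem of Alexandrov and Heinz with Caffarelli's estimates; see \cite{fig}.

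\subsection{Outline of the proof of Theorem \ref{main}}

By Lemma \ref{shadow}, we need a function $b$ whose shadow is flat and has trivial holonomy. We first work on the closed surface $Y$, with a metric $g$ that has very little negative curvature and is large on a disk $D\subset Y-X$. There are four steps.

(1) We prescribe the curvature form of the shadow, and we choose it to be supported in $D$. The shadow is then flat outside $D$.

(2) The shadow is close, in an $L^2$ sense, to the conformal metric with the same curvature form. This holds uniformly in $g$.

(3) By (GN) and (BS), there is a finite dimensional family of curvature forms in $D$ for which the holonomy of the conformal metrics outside $D$ passes transversally through the trivial one. By (2) and degree theory, one of the shadows has trivial holonomy.

(4) A complete metric on $X$ is a limit of such metrics on $Y$, and the corresponding immersions subconverge.

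\section{Prescribing the curvature of the shadow}

\begin{theorem}\label{prescribe}
Let $(Y,g)$ be a closed surface with $K>-1$. Let $q$ be a smooth function with $q<1+K$ and $\int_Yq\,dA_g=2\pi\chi(Y)$. Then there is a unique admissible function $b$ of mean zero with $\kappa_b=q\,dA_g$. It depends continuously on $q$ in the $C^\infty$ topology.
\end{theorem}

By \eqref{curv}, the equation to be solved is
\begin{equation}\label{ma}
\det B=c^2(1+K-qc).
\end{equation}
The last factor equals $(1-c)(1+K)+c(1+K-q)$, so it has a positive lower bound. In this section, constants may depend on $g$, on the $C^2$ norm of $q$ and on $\min(1+K-q)$.

\subsection{A priori estimates}

Let $b$ be an admissible solution of mean zero. Put
$$
\rho=e^{-b},\qquad A=\rho g-\nabla^2\rho=\rho B,\qquad Z=\rho^2-|\nabla\rho|^2=\rho^2c^2 .
$$
We use orthonormal frames and sum over $j$. Differentiation and the Ricci identity give
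\begin{equation}\label{codazzi}
Z_i=2A_{ij}\rho_j,\qquad A_{il;m}-A_{im;l}=(1+K)(g_{il}\rho_m-g_{im}\rho_l).
\end{equation}

\begin{lemma}\label{c1}
We have $|b|\leq\operatorname{diam}Y$ and $c\geq e^{-\operatorname{diam}Y}$.
\end{lemma}

\begin{proof}
Since $|\nabla b|<1$, the oscillation of $b$ is at most $\operatorname{diam}Y$. At a minimum point of $Z$ we have $\nabla\rho=0$, by \eqref{codazzi} and $A>0$. Hence $\rho^2c^2=Z\geq\min\rho^2$ everywhere.
\end{proof}

\begin{lemma}\label{c2}
The eigenvalues of $A$ are bounded above.
\end{lemma}

\begin{proof}
Equation \eqref{ma} reads
$$
\log\det A=\Psi(x,\rho,Z):=\log\big(Z(1+K-qZ^{1/2}/\rho)\big).
$$
By Lemma \ref{c1}, $\Psi$ and its first two derivatives are bounded on the range of $(x,\rho,Z)$.

Let $\Lambda>0$ be a constant to be chosen. Maximize $\log A(v,v)-\Lambda Z$ over unit tangent vectors $v$. At a maximum, choose a frame with first vector $v$ in which $A$ is diagonal, with eigenvalues $\lambda=\lambda_1\geq\lambda_2$. Since $Z$ is bounded, it is enough to bound $\lambda$ at this point, and we may assume $\lambda\geq1$. Note that $1/\lambda_2\leq C\lambda$. All constants below are independent of $\Lambda$. The conditions for a maximum give $A_{11;i}=\Lambda\lambda Z_i$ and
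\begin{equation}\label{max}
0\geq\sum_i\frac1{\lambda_i}\Big(\frac{A_{11;ii}}{\lambda}-\frac{A_{11;i}^2}{\lambda^2}\Big)-\Lambda\sum_i\frac{Z_{;ii}}{\lambda_i}.
\end{equation}

Put $E=2\Psi_Z\,\rho_jZ_j$. By \eqref{codazzi}, for each $i$,
\begin{equation}\label{zii}
Z_{;ii}=2\rho_jA_{ii;j}+2(1+K)(\rho_i^2-|\nabla\rho|^2)+2\lambda_i(\rho-\lambda_i).
\end{equation}
The middle term is not positive. Differentiating the equation once gives $\sum_iA_{ii;j}/\lambda_i=\Psi_ZZ_j+O(1)$. Therefore
\begin{equation}\label{first}
\sum_i\frac{Z_{;ii}}{\lambda_i}\leq E+C-2\lambda .
\end{equation}

Differentiating the equation twice gives
$$
\sum_i\frac{A_{ii;11}}{\lambda_i}=\sum_{i,l}\frac{A_{il;1}^2}{\lambda_i\lambda_l}+\Psi_ZZ_{;11}+O(\lambda^2).
$$
By \eqref{zii} and $A_{11;j}=\Lambda\lambda Z_j$, we have $\Psi_ZZ_{;11}=\Lambda\lambda E+O(\lambda^2)$. By \eqref{codazzi} and the Ricci identity, $A_{11;ii}=A_{ii;11}+O(\lambda)$. Hence
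$$
\sum_i\frac{A_{11;ii}}{\lambda_i\lambda}\geq\frac{A_{11;1}^2}{\lambda^3}+\frac{2A_{12;1}^2}{\lambda^2\lambda_2}+\Lambda E-C\lambda .
$$
Also $A_{11;2}^2\leq2A_{12;1}^2+C$, by \eqref{codazzi}. So the first sum in \eqref{max} is at least $\Lambda E-C\lambda$. Together with \eqref{first}, this gives
$$
0\geq(2\Lambda-C)\lambda-C\Lambda .
$$
Taking $\Lambda=C$ bounds $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{prescribe}}

The admissible functions form a convex set, because $B$ is a concave function of $b$ and the condition $|\nabla b|<1$ is convex. At an admissible function, the linearization of $b\mapsto\kappa_b/dA_g$ is elliptic and has no term of order zero. So the difference of two solutions satisfies a linear elliptic equation without a term of order zero, and it is constant by the strong maximum principle. This proves uniqueness.

For existence, let $q_s=(1-s)K+sq$ for $0\leq s\leq1$. Each $q_s$ satisfies the hypotheses, and $b=0$ is a solution for $s=0$. The linearization $C^{2,\alpha}\to C^\alpha$ has index zero, and its kernel consists of the constants. By the Gauss--Bonnet theorem its image lies in the functions of mean zero, so it equals that space. By the implicit function theorem and elliptic regularity, the set of $s$ for which a solution exists is open.

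By Lemmas \ref{c1} and \ref{c2}, solutions are bounded in $C^2$, and $c$ and the eigenvalues of $B$ stay away from zero. By (N) they are bounded in $C^\infty$, so the set of $s$ is closed. The same bounds and uniqueness give continuous dependence on $q$. \qed

\section{The shadow is nearly conformal}

\subsection{An integral estimate}

The constants in \S3 depend on $g$. The following estimate does not.

\begin{proposition}\label{integral}
In Theorem \ref{prescribe}, suppose that $K\geq-\delta$ and $q\leq\delta$, where $0<\delta<1/2$. Then
$$
\int_Yf^2(1-c)\,dA_g\leq4\delta\int_Yf^2\,dA_g .
$$
\end{proposition}

\begin{proof}
By \eqref{ma},
$$
\tr B\geq2\sqrt{\det B}\geq2c\sqrt{1-2\delta}\geq2c-4\delta .
$$
Since $\Delta b=\tr B-2+|\nabla b|^2$, it follows that
$$
\operatorname{div}(f^2\nabla b)=f^2\big(\tr B-2+3(1-c^2)\big)\geq f^2\big((1-c)(1+3c)-4\delta\big).
$$
Now integrate over $Y$.
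\end{proof}

\subsection{Coframes and their convergence}

From now on $Y$ is a closed Riemann surface with a fixed conformal metric $h$. Let $L$ be the tangent bundle of $Y$, regarded as a Hermitian line bundle by means of $h$.

A \emph{coframe} of a Riemannian metric $\gamma$ on $Y$, not necessarily conformal, is an $L$-valued 1-form $\omega$ that is an orientation preserving isometry $(T_xY,\gamma)\to L_x$ at each point. Coframes exist, and two of them differ by a map $Y\to U(1)$. A coframe carries the Levi-Civita connection of $\gamma$ to a unitary connection $\nabla$ on $L$. This is the only unitary connection with $d_\nabla\omega=0$, and its curvature is $-i$ times the curvature form of $\gamma$.

Write $\omega=\omega'+\omega''$ for the decomposition into complex linear and antilinear parts. Put
$$
\|\omega\|^2=\int(|\omega'|^2+|\omega''|^2)\,dA,
$$
using operator norms. This $L^2$ norm does not depend on the conformal metric used to compute it. We use the same norm for complex valued 1-forms.

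Suppose $g$ is conformal and $\omega$ is a coframe of $\gamma_b$. The singular values of $\omega$ with respect to $g$ are $f$ and $fc$. Hence
\begin{equation}\label{parts}
|\omega'|=\tfrac12f(1+c),\qquad|\omega''|=\tfrac12f(1-c).
\end{equation}
Under the hypotheses of Proposition \ref{integral}, we conclude that
\begin{equation}\label{nearly}
\|\omega''\|^2\leq4\delta\,\|\omega'\|^2 .
\end{equation}

A conformal metric on $Y$ is determined up to scale by its curvature form. The next proposition shows that this fact is stable under the weak information \eqref{nearly}.

\begin{proposition}\label{stable}
Let $\gamma_n$ be metrics on $Y$ whose curvature forms converge smoothly to $\kappa$. Suppose their coframes satisfy $\|\omega_n'\|=1$ and $\|\omega_n''\|\to0$. After passing to a subsequence and changing the coframes, $\omega_n\to\omega$ in $L^2$ and $\nabla_n\to\nabla$ smoothly. Here $\omega$ is a coframe of a conformal metric with curvature form $\kappa$, and $\nabla$ is its connection.
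\end{proposition}

\begin{proof}
Fix a unitary connection $\nabla^0$ and write $\nabla_n=\nabla^0+ia_n$. The forms $da_n$ converge smoothly. By changing the coframe we can add to $a_n$ any closed form with periods in $2\pi\mathbb Z$. So we may assume that $a_n$ is coclosed and that its harmonic part is bounded. Along a subsequence, $a_n$ then converges smoothly to a form $a$. Let $\nabla=\nabla^0+ia$.

The equation $d_{\nabla_n}\omega_n=0$ gives
$$
\bar\partial_\nabla\omega_n'=-\partial_\nabla\omega_n''-i(a_n-a)\wedge\omega_n ,
$$
and the right-hand side tends to zero in the Sobolev space $H^{-1}$. The operator $\bar\partial_\nabla$ is elliptic on $L$-valued $(1,0)$-forms $\sigma$, so
$$
\|\sigma\|\leq C\big(\|\bar\partial_\nabla\sigma\|_{H^{-1}}+\|\sigma\|_{H^{-1}}\big).
$$
The inclusion $L^2\subset H^{-1}$ is compact. Hence a subsequence of $\omega_n'$ converges in $L^2$ to a form $\omega$ with $\|\omega\|=1$ and $\bar\partial_\nabla\omega=0$.

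Thus $\omega$ is a non-zero holomorphic section of the tensor product of the canonical bundle with $L$. This bundle has degree zero, so $\omega$ has no zeros. It is therefore a coframe of a conformal metric. Since $d_\nabla\omega=0$, its connection is $\nabla$, whose curvature is $-i\kappa$.
\end{proof}

\section{Trivial holonomy and the proof of Theorem \ref{compact}}

Fix a closed coordinate disk $D\subset Y$ with center $o$, and a smaller concentric closed disk $D_0$. Let $M=Y-\operatorname{int}D_0$. By (GN), choose a holomorphic function $\varphi$ on $Y-\{o\}$ without critical points, and scale it so that $\|d\varphi\|_{L^2(M)}=1$.

\begin{theorem}\label{closed}
For every $\eta>0$ there is $\delta\in(0,1)$ with the following property. Let $g$ be a conformal metric on $Y$ such that
$$
K_g\geq-\delta\ \text{ on }Y,\qquad\delta g\geq h\ \text{ on }D .
$$
Then there are an admissible function $b$ on $(Y,g)$ and an orientation preserving immersion $w:M\to\C$ such that
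$$
\gamma_b=|dw|^2\ \text{ on }M,\qquad\|dw-d\varphi\|_{L^2(M)}<\eta .
$$
In particular, $(w,e^b)$ is an isometric immersion of $(M,g)$ into $\H^3$.
\end{theorem}

\subsection{The period map}

Let $\alpha_1,\dots,\alpha_N$ be loops in $\operatorname{int}M$ that form a basis of $H_1(M;\mathbb Z)$. Choose closed real 1-forms $\theta_j$ on $M$ with $\int_{\alpha_l}\theta_j=\delta_{jl}$. Choose closed 1-forms $\beta_j$, compactly supported in $\operatorname{int}M$, such that $\int_M\theta\wedge\beta_j=\int_{\alpha_j}\theta$ for every closed form $\theta$.

Let $\gamma$ be a metric on $Y$ that is flat on $M$, with coframe $\omega$ and connection $\nabla$. Suppose that parallel transport around each $\alpha_j$ is multiplication by $e^{-ir_j}$ with $|r_j|<\pi$. Then $L|_M$ has a unit section $\mathbf e$, unique up to a constant factor, such that $\nabla\mathbf e=i(\sum r_j\theta_j)\,\mathbf e$. Writing $\omega=\xi\,\mathbf e$, we obtain a complex 1-form $\xi$ on $M$ with
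\begin{equation}\label{xi}
\gamma=|\xi|^2,\qquad d\xi+i\Big(\sum r_j\theta_j\Big)\wedge\xi=0 .
\end{equation}
It is determined by $\gamma$ up to a constant of modulus one. Suppose also that the Hermitian product $\langle\xi,d\varphi\rangle$ in $L^2(M)$ is not zero. We then define
$$
\xi_\gamma=\frac{\xi}{\langle\xi,d\varphi\rangle},\qquad
P(\gamma)=\Big((r_j)_j,\ \Big(\int_M\xi_\gamma\wedge\beta_j\Big)_j\Big)\in\R^N\times\C^N .
$$
Neither changes when $\gamma$ is rescaled. We need two properties.

(P1) If $P(\gamma)=0$, then $\xi_\gamma$ is closed by \eqref{xi} and has no periods. So $\xi_\gamma=dw$ for an orientation preserving immersion $w:M\to\C$, and $|dw|^2$ is a constant multiple of $\gamma$.

(P2) Let $\gamma_n$ and $\gamma$ be flat on $M$, and suppose that their coframes converge in $L^2$ and their connections converge smoothly. If $P(\gamma)$ is defined, then $P(\gamma_n)$ is defined for large $n$, $\xi_{\gamma_n}\to\xi_\gamma$ in $L^2(M)$, and $P(\gamma_n)\to P(\gamma)$. Indeed, the numbers $r_j$ converge, and the sections $\mathbf e_n$ converge uniformly once they are normalized at a base point.

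\subsection{A family of conformal metrics}

\begin{lemma}\label{family}
There is a smooth family of conformal metrics $\gamma^t$ on $Y$, with $t\in\R^N\times\C^N$, such that each $\gamma^t$ is flat on $M$, $\xi_{\gamma^0}=d\varphi$, and $t\mapsto P(\gamma^t)$ is a local diffeomorphism at $0$ with $P(\gamma^0)=0$.
\end{lemma}

\begin{proof}
Let $\gamma^0$ be a conformal metric on $Y$ that equals $|d\varphi|^2$ near $M$. By (BS), there are holomorphic 1-forms $\sigma_j$ on $Y-\{o\}$ with $\int_{\alpha_l}\sigma_j=i\delta_{jl}$. The harmonic functions $v_j=\operatorname{Re}\int\sigma_j$ are single valued. The holomorphic functions $H_j=-i\sigma_j/d\varphi$ satisfy $\int_{\alpha_l}H_j\,d\varphi=\delta_{jl}$.

Let $\psi$ be a smooth real function that equals $1$ near $M$ and $0$ near $o$. For $t=(r,\tau)$ put
$$
v=\sum r_jv_j+\operatorname{Re}\sum\tau_jH_j,\qquad\gamma^t=e^{2\psi v}\gamma^0 .
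$$
This metric is flat on $M$. The conjugate differential of $v$ has periods $r_j$, so on $M$ it equals $\sum r_j\theta_j+d\vartheta$ for a function $\vartheta$ that depends linearly on $t$. The form $\xi=e^{v+i\vartheta}d\varphi$ satisfies \eqref{xi}. Hence $P(\gamma^t)$ is smooth near $t=0$, and its first component is $r$.

For $r=0$ we may take $\xi=\exp(\sum\tau_jH_j)\,d\varphi$. The second component of $P(\gamma^t)$ is then $\tau+O(|\tau|^2)$. So the derivative at $0$ is block triangular and invertible.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}

Choose a closed ball $\mathcal B$ about $t=0$ on which $t\mapsto P(\gamma^t)$ is a diffeomorphism onto its image and $\|\xi_{\gamma^t}-d\varphi\|_{L^2(M)}<\eta/2$. In genus zero, $\mathcal B$ is a point. Let $\kappa^t$ be the curvature form of $\gamma^t$. It is supported in $D$, and $|\kappa^t|\leq C\,dA_h$ for $t\in\mathcal B$.

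If $g$ satisfies the hypotheses, then $q^t=\kappa^t/dA_g$ is at most $C\delta$. For small $\delta$, Theorem \ref{prescribe} gives a shadow $\gamma^{g,t}$ with curvature form $\kappa^t$, which depends continuously on $t\in\mathcal B$. It is flat on $M$, and it satisfies \eqref{nearly} with $C\delta$ in place of $\delta$.

We claim that $P(\gamma^{g,t})$ is defined for small $\delta$, and that
\begin{equation}\label{uniform}
|P(\gamma^{g,t})-P(\gamma^t)|+\|\xi_{\gamma^{g,t}}-\xi_{\gamma^t}\|_{L^2(M)}\longrightarrow0\quad\text{as }\delta\to0,
\end{equation}
uniformly in $g$ and $t$. Otherwise there are $\delta_n\to0$, metrics $g_n$ and parameters $t_n\to t$ along which the claim fails. Rescale the shadows so that $\|\omega_n'\|=1$. Then $\|\omega_n''\|\to0$ by \eqref{nearly}. By Proposition \ref{stable}, a subsequence of the coframes and connections converges to those of a conformal metric with curvature form $\kappa^t$. This metric is a constant multiple of $\gamma^t$, and (P2) gives a contradiction.

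Take $\delta$ so small that the left-hand side of \eqref{uniform} is less than both $\eta/2$ and $\min_{\partial\mathcal B}|P(\gamma^t)|$. The continuous map $t\mapsto P(\gamma^{g,t})$ then has degree $\pm1$ over $0$, so it vanishes at some $t\in\mathcal B$. Let $w$ be the immersion given by (P1), and add a constant to $b$ so that $\gamma_b=|dw|^2$ on $M$. Then $\|dw-d\varphi\|_{L^2(M)}<\eta$. The last assertion is Lemma \ref{shadow}. \qed

\subsection{Proof of Theorem \ref{compact}}

Extend the given compact surface $S$ to a closed Riemannian surface $(Y,g)$. Give $Y$ the conformal structure of $g$, take $h=g$, and choose $D$ in $Y-S$. Let $\delta$ be the constant of Theorem \ref{closed} for $\eta=1$. For all large $k$, the metric $k^2g$ satisfies the hypotheses of that theorem. So $(S,k^2g)$ immerses isometrically into $\H^3$. \qed

\section{Proof of Theorem \ref{main}}

Choose the disk $D$ of \S5 in the interior of $Y-X$.

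\subsection{Graphs over disks of uniform size}

\begin{lemma}\label{disks}
There are constants $\eta_0\in(0,1)$, $R>0$ and $C>0$, depending only on $Y,h,D,D_0,\varphi$, with the following property. Let $g,b,w$ be as in Theorem \ref{closed}, with $\eta\leq\eta_0$. Then each $x\in Y-D$ has a neighborhood in $M$ on which $f\leq C$, and which $w$ maps diffeomorphically onto the disk of radius $R$ about $w(x)$.
\end{lemma}

\begin{proof}
By \eqref{parts},
$$
\int_Mf^2\,dA_g\leq2\|dw\|^2_{L^2(M)}\leq8 .
$$
Since $|\nabla f|\leq f$, the Dirichlet integral of $f$ on $M$ is bounded. Since $g\geq h$ on $M\cap D$, the integral $\int_{M\cap D}f^2\,dA_h$ is bounded as well. By the Poincar\'e inequality, $f$ is bounded in $W^{1,2}(M,h)$.

There is $s>0$ such that each $x\in Y-D$ has a neighborhood in $M$ that $z=\varphi-\varphi(x)$ maps biholomorphically onto $\{|z|<2s\}$. Let $a$ be the mean value of $w-z$ on this disk. By the Poincar\'e inequality, $w-z-a$ has $W^{1,2}$ norm at most $C\eta$ there. By Fubini's theorem and the Sobolev inequality on circles, there are radii $s_1\in(s/8,s/4)$ and $s_2\in(s,2s)$ such that
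$$
|w-z-a|\leq C\eta\ \text{ on }|z|=s_1\text{ and on }|z|=s_2,\qquad f\leq C\ \text{ on }|z|=s_2 .
$$
Choose $\eta_0$ so that $C\eta_0\leq s/8$.

Since $w$ is an orientation preserving immersion, the number of preimages of a point in a disk is the winding number of the image of the boundary circle about it. Applied to $|z|<s_1$, this gives $|w(x)-a|\leq3s/8$. Applied to $|z|<s_2$, it shows that each point at distance less than $7s/8$ from $a$ has exactly one preimage in that disk. So we can take $R=s/2$.

Finally, $|w-a|^2+f^2$ is locally strictly convex in the coordinate $w$, by \eqref{graph}. So its maximum on $|z|\leq s_2$ is attained on the boundary, where it is bounded.
\end{proof}

Fix a closed disk $X_*\subset X$. Choose $\eta\leq\eta_0$ with $2\eta<\|d\varphi\|_{L^2(X_*)}$, and let $\delta$ be given by Theorem \ref{closed}. We will show that every complete conformal metric $g$ on $X$ with $K_g\geq-\delta/10$ is induced by an immersion into $\H^3$. This proves Theorem \ref{main} with $k_0^2=10/\delta$.

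\subsection{Approximation by metrics on $Y$}

Write $g=e^{2u}h$. For a boundary point $y$ of $X$ in $Y$, apply (SL) to the inclusion $X\subset Y-(D_0\cup\{y\})$. The Poincar\'e metric of the larger surface has a cusp at $y$, so $u(x)\to\infty$ as $x\to y$. Hence the sets $\{u\leq n\}$ are compact subsets of $X$, and they exhaust it.

Let $\chi$ be a smooth concave function with $\chi(s)=s$ for $s\leq0$ and $\chi(s)=1/2$ for $s\geq1$. Put $u_n=n+\chi(u-n)$ on $X$ and $u_n=n+1/2$ on $Y-X$. Then $g_n=e^{2u_n}h$ is a smooth conformal metric on $Y$, and $g_n=g$ on $\{u\leq n\}$. With $\chi'=\chi'(u-n)\in[0,1]$, concavity gives
$$
e^{2u_n}K_{g_n}=K_h-\Delta_hu_n\geq(1-\chi')K_h+\chi'e^{2u}K_g
$$
on $X$. We have $u_n\geq n$ where $\chi'\neq1$, and $u-u_n\leq1$ where $\chi'\neq0$. Therefore, on all of $Y$,
$$
K_{g_n}\geq-e^{-2n}\max|K_h|-e^2\delta/10 .
$$
For large $n$ we thus have $K_{g_n}\geq-\delta$, and also $\delta g_n\geq h$ on $D$. Let $b_n$ and $w_n$ be given by Theorem \ref{closed} for $g_n$, and let $f_n,c_n,B_n$ be the associated quantities.

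\subsection{Finishing the proof}

All bounds below hold on any given compact subset of $X$ for large $n$. They may depend on this set and on $g$, but not on $n$.

By Lemma \ref{disks}, $f_n\leq C$. By \eqref{parts} and the choice of $\eta$,
$$
\int_{X_*}f_n^2\,dA_g\geq\|dw_n\|_{L^2(X_*)}^2\geq\eta^2 .
$$
Since $|\nabla\log f_n|<1$ and $X$ is connected, $f_n$ is also bounded away from zero.

Given $x\in X$, regard $f_n$ as a function on the disk of radius $R$ about $w_n(x)$, using Lemma \ref{disks}. The function $F_n=|\zeta-w_n(x)|^2+f_n^2$ is convex and bounded on this disk, so its gradient at the center is bounded. By \eqref{graph}, $c_n(x)$ is bounded away from zero. The singular values $f_n$ and $f_nc_n$ of $dw_n$ are therefore bounded above and away from zero.

Consequently, on a smaller disk about $w_n(x)$, of radius independent of $n$, the local inverse $w_n^{-1}$ is uniformly Lipschitz and takes values in a fixed compact subset of $X$. There \eqref{graph} gives
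$$
\det D^2F_n=4\,(1+K_g\circ w_n^{-1})\,(1+|Df_n|^2)^2 .
$$
The right-hand side lies between two positive constants. By (MA), $F_n$, and hence $f_n$, is bounded in $C^{1,\alpha}$ on a smaller disk. The right-hand side is then bounded in $C^\alpha$, and (MA) bounds $D^2F_n$ at the center. By \eqref{graph}, the tensors $B_n$ are bounded on compact subsets of $X$.

So the functions $b_n$ are locally bounded in $C^2$, and the equation $\det B_n=c_n^2(1+K_g)$ is locally uniformly elliptic. By (N), a subsequence converges smoothly on compact subsets to an admissible function $b$ on $(X,g)$.

Translate $w_n$ so that it vanishes at a fixed point of $X$. The maps $w_n$ are local isometries from the smoothly convergent metrics $\gamma_{b_n}$ to $\C$. Hence a further subsequence converges smoothly to an immersion $w:X\to\C$ with $|dw|^2=\gamma_b$. By Lemma \ref{shadow}, $(w,e^b)$ is a locally strictly convex isometric immersion of $(X,g)$ into $\H^3$. \qed

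\section{Proof of Theorem \ref{obstruction}}

Let $S$ be a complete hyperbolic surface and $\iota:S\to\H^3(-k^2)$ an isometric immersion. Then $\det\II=k^2-1$. Put $m=\max(k,1)$. The following lemma combines two classical arguments. The first is Hadamard's, on height functions of convex surfaces. The second is the maximum principle for surfaces contained in a small ball.

\begin{lemma}\label{neck}
Let $\Sigma\subset S$ be a compact subsurface whose boundary is connected and has length at most $\ell$. Suppose that $\Sigma$ contains a metric ball $U$ of $S$ of radius $1/m$, and that each point of $U$ lies on a loop of length at most $\ell$ in $\Sigma$ that is not contractible in $\Sigma$. Then $\ell\geq1/(2m)$.
\end{lemma}

\begin{proof}
Fix $p\in\iota(\partial\Sigma)$, and let $r$ be the distance from $p$ in $\H^3(-k^2)$. Then $r\leq\ell/2$ on $\iota(\partial\Sigma)$. We first show that $r\leq\ell$ on $\iota(U)$.

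If $k\leq1$, this holds on all of $\iota(\Sigma)$, because $\det\II>0$ at an interior maximum of $r\circ\iota$.

Let $k>1$, and suppose that $r(\iota(y))>\ell$ for some $y\in U$. The closed balls of radius $\ell/2$ about $p$ and $\iota(y)$ are disjoint. They contain the images of $\partial\Sigma$ and of the given loop through $y$, respectively. In the Klein model, choose an affine function $\mu$ that is negative on the first ball and positive on the second, and such that $0$ is a regular value of $\mu\circ\iota$. Let $\Sigma'$ be the component of $\{\mu\circ\iota\geq0\}\cap\Sigma$ that contains the loop. It is a compact surface with non-empty boundary, and it is disjoint from $\partial\Sigma$.

The Euclidean second fundamental form in the Klein model is proportional to $\II$, so it is definite. Hence all critical points of $\mu\circ\iota$ are non-degenerate maxima or minima. By Morse theory $\chi(\Sigma')>0$, so $\Sigma'$ is a disk. This contradicts the choice of the loop, and proves that $r\leq\ell$ on $\iota(U)$.

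Now suppose that $\ell<1/(2m)$. Lift to a disk of radius $1/m$ in the universal cover of $S$ that projects onto $U$, and let $d$ be the distance from its center. The function $(r\circ\iota)^2-d^2/3$ is non-negative at the center and negative on the boundary. So it has an interior maximum.

Let $g$ be the metric of $S$ and $\nu$ the unit normal. The ambient Hessian of $r^2$ is at least twice the ambient metric. Since $d\leq1$, we also have $\nabla^2d^2\leq2\coth(1)\,g\leq3g$. At the maximum, therefore,
$$
2g+\langle\nabla r^2,\nu\rangle\,\II\leq\nabla^2(r\circ\iota)^2\leq g .
$$
As $|\nabla r^2|\leq2\ell$, the principal curvatures have the same sign and absolute value at least $1/(2\ell)>m$. This contradicts $\det\II=k^2-1$.
\end{proof}

To prove (a), suppose that a simple closed geodesic of length $\ell_0<1/(8m)$ bounds a compact subsurface $\Sigma$. By the collar lemma \cite{bu}, it has an embedded collar of width greater than $2$ on each side. Let $U$ be a ball of radius $1/m$ centered at a point of $\Sigma$ at distance $1$ from the geodesic. Each point of $U$ lies on a non-contractible equidistant circle in $\Sigma$ of length at most $\ell_0\cosh2<4\ell_0$. Lemma \ref{neck} with $\ell=4\ell_0$ gives a contradiction.

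To prove (b), suppose that $S$ has finite area and exactly one cusp. Let $\Sigma$ be the compact part cut off by a horocycle. Let $U$ be a ball of radius $1/m$ centered at a point of $\Sigma$ at distance $1$ from this horocycle. If the horocycle is far enough out in the cusp, then the horocycles that meet $U$, and $\partial\Sigma$ itself, are non-contractible loops of length at most $1/(4m)$. Lemma \ref{neck} again gives a contradiction. \qed

\end{document}
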